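\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,times,fullpage}
\newcommand{\eps}{\epsilon}
\newcommand{\tO}{\widetilde O}
\newcommand{\xhdr}[1]{\paragraph{#1.}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Borda's Rule Aggregates Limited Information Almost Optimally}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A group must choose the correct one of $n$ options, and each member holds a single private signal about it. If the options induce signal distributions at distance at least $\eps$ from one another, an observer of all the signals needs, in the worst case, order $\eps^{-2}\log\eta^{-1}$ of them to reach a small error probability $\eta$. Chierichetti and Kleinberg showed that plurality voting can need $n^3$ times as many voters.

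We prove that under Borda's rule the loss is only polylogarithmic in $n$, for every signal structure and any number of possible signals. We also determine, up to constant factors for small $\eps$ and $\eta$, the loss of approval voting and of voting with grades $0,\dots,L$: it is $\Theta(n)$ and $\Theta(1+n/L)$ respectively. No rule with integer scores between $0$ and $L$ does better. Thus plurality, approval and Borda voting, which aggregate the same information in the limit, are polynomially separated in finite electorates, and Borda's rule is within logarithmic factors of the best possible mechanism.
\end{abstract}

\section{Introduction}

\xhdr{Elections as Estimators}
When voters share a goal but hold different evidence, an election is a statistical procedure. This view goes back to Condorcet, and its modern form allows voters to choose their ballots strategically \cite{ASB,McL}. It gives a natural way to compare voting systems: ask how many voters each one needs to find the right answer. The benchmark is an observer who sees all of the evidence directly.

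\xhdr{The Model}
We use the model of Chierichetti and Kleinberg \cite{CK}. An \emph{instance} consists of $n\ge2$ known distributions $P_1,\dots,P_n$ on a finite set of signals. It is \emph{$\eps$-separated} if $\|P_i-P_j\|_1\ge\eps$ for all $i\ne j$, where $0<\eps\le1$. If option $i$ is correct, each voter receives an independent signal from $P_i$. Her strategy is a possibly randomized map from signals to ballots. Strategies may depend on the instance and may differ between voters, but voters do not communicate and their randomness is independent. A profile of strategies has \emph{error $\eta$}, where $\eta\le1/2$, if for every correct option $i$ the unique winner is $i$ with probability at least $1-\eta$.

In a \emph{scoring rule}, a ballot assigns points to the options and the largest total wins. \emph{Plurality} allows one point to one option. \emph{Score voting} allows any vector in $\{0,\dots,L\}^n$, and \emph{approval voting} is the case $L=1$. Under \emph{Borda's rule} a ballot is a ranking, and the options receive $1,\dots,n$ points from bottom to top.

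\xhdr{Which Scoring Rule Aggregates Information Best?}
With an unlimited electorate the choice hardly matters. Ahn and Oliveros \cite{AO} showed that approval voting aggregates information in the limit whenever any scoring rule does. Barelli, Bhattacharya and Siga \cite{BBS} gave a single feasibility condition for a large family of scoring rules. For finite electorates, Ahn and Oliveros showed that the best equilibrium of approval voting is at least as good as that of plurality or negative voting.

Quantitative bounds come from \cite{CK}. With two signals, plurality needs $\Theta(n^3\eps^{-2}\log\eta^{-1})$ voters in the worst case. With $C$ signals, $O((C\log C)^2n^3\eps^{-2}\log(n/\eta))$ suffice. For two signals they also removed the factor $n^3$ in two ways: by cumulative voting, whose ballots are real vectors of unlimited precision, and, subject to a conjecture, by Condorcet voting. This leaves a basic question. Can an ordinary point count, with discrete ballots, compete with the observer on arbitrary signals?

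\xhdr{Main Results}
Our main theorem says that Borda's rule can. On every $\eps$-separated instance it achieves error $\eta$ with
\[
(\log n)^{O(1)}\,\eps^{-2}\log\eta^{-1}
\]
voters (Theorem~\ref{thm:borda}). The bound does not depend on the number of signals.

We also obtain tight bounds for approval and score voting (Theorems~\ref{thm:score} and~\ref{thm:lower}). The table gives the worst-case number of voters, divided by $\eps^{-2}\log\eta^{-1}$, for $\eps\le c/n$ and $\eta\le c/n$ with a small constant $c$. (With two signals, $\eps=O(1/n)$ is automatic.)
\begin{center}
\begin{tabular}{ccccc}
plurality \cite{CK} & approval & grades $0,\dots,L$ & Borda & observer\\\hline
$\Omega(n^3)$ & $\Theta(n)$ & $\Theta(1+n/L)$ & $(\log n)^{O(1)}$ & $\Theta(1)$
\end{tabular}
\end{center}
The lower bound $\Omega(n/L)$ holds for \emph{every} scoring rule with integer scores in $\{0,\dots,L\}$, including veto, $k$-approval and truncated Borda rules. So among rules with integer scores, Borda's also uses nearly the smallest range of points that permits its performance.

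These guarantees are compatible with incentives. Given a prior on the options, a profile that maximizes the probability of a correct decision is a Nash equilibrium \cite{McL}. Hence each upper bound also holds in equilibrium, with the error averaged over the prior.

The exponent of $\log n$ in the Borda bound is large, and we do not know whether the logarithms can be removed. The Borda strategies assign different roles to different voters, whereas the score voting strategy is symmetric.

\xhdr{Main Techniques}
The observer would add up log-likelihoods. These can span a range far larger than the differences that matter, so they do not fit on a ballot. We compress them, keeping full resolution only near the $n$ likelihoods that actually occur, and correct the resulting bias by a constant handicap for each option. The compressed scores span $O(n)$ steps of size about $\eps$. Rounding them gives the bound for score voting.

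The difficulty with Borda's rule is that its points must form a permutation. Raising one option lowers others, and this disturbance can drown out the small margin between two similar options. We put a metric on the options and decompose the scores, at each distance scale, into Lipschitz pieces that sum to zero. We then show that each piece can be produced, in expectation, as the difference of two rankings, in such a way that nearby options move by nearly equal amounts. Voters work in pairs: one perturbs an agreed ranking according to her signal, and the other submits the reverse of the agreed ranking.

\xhdr{Further Related Work}
Young \cite{Young} related Borda's rule to maximum likelihood when votes are noisy rankings. Sample complexity and learning rates for noisy rankings are studied in \cite{CPS,GGSG}. There the distribution of ballots is given, while here it must be designed. Our margins are the Bregman divergences of a proper scoring rule \cite{GR}, a connection already used in \cite{CK}, and limiting the size of log-likelihood ratios goes back to Huber \cite{Huber}. The decomposition combines ball growing \cite{AP}, Lipschitz partitions of unity \cite{LN} and unbalanced Haar functions \cite{GS}. Hall \cite{Hall} characterized the differences of two permutations modulo $n$. Without the modulus there are further obstructions, as in the continuous problem studied by Mao, Wang and Wang \cite{MWW}; Proposition~\ref{prop:realize} avoids them by averaging.

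\section{Scores from a Compressed Likelihood}\label{sec:scores}

We write $A\lesssim B$, or $A=\tO(B)$, if $|A|\le C(\log 2n)^CB$ for an absolute constant $C$. We write $E_i$ for expectation when option $i$ is correct.

Fix an $\eps$-separated instance. Each voter first, with probability $1/2$, replaces her signal by a sample from $\frac1n\sum_kP_k$. From now on $P_i$ denotes the resulting distribution, and signals that never occur are deleted. The separation is now at least $\eps/2$, and $0<P_i(s)\le(n+1)P_j(s)$ for all $i,j,s$. Put
\[
\beta=\eps/12,\qquad \Lambda=\ln(n+1),\qquad \kappa=\min(1,n\beta/\Lambda),\qquad G=\min(\Lambda,3n\beta).
\]
Note that $G\le3\kappa\Lambda$.

For each signal $s$, define a measure $\nu_s$ on $[\min_kP_k(s),\max_kP_k(s)]$. Its density with respect to $dt/t$ is $1$ if $|\ln(t/P_k(s))|\le\beta$ for some $k$, and $\kappa$ otherwise. Its total mass is at most $G$. Define
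\[
g_i(s)=\int_0^{P_i(s)}d\nu_s,\qquad c_i=\sum_s\int_0^{P_i(s)}t\,d\nu_s(t),\qquad f_i(s)=g_i(s)-c_i .
\]
Both $g_i(s)$ and $c_i$ lie in $[0,G]$, so $|f_i|\le G$. The expected margin of the correct option $i$ over $j$ is
\begin{equation}\label{eq:margin}
D_{ij}=E_i[f_i-f_j]=\sum_s\int_{t\text{ between }P_i(s)\text{ and }P_j(s)}|t-P_i(s)|\,d\nu_s(t).
\end{equation}

\begin{lemma}\label{lem:scores}
There is a metric $d$ on the options such that, for all $i\ne j$:
\begin{itemize}
\item[(a)] $D_{ij}\ge\beta^2$;
\item[(b)] $E_i(f_i-f_j)^2\le(2+4G)D_{ij}$;
\item[(c)] $1\le d(i,j)\le6n$ and $E_i(f_i-f_j)^2\lesssim\beta^2d(i,j)^2\lesssim D_{ij}$.
\end{itemize}
\end{lemma}

\begin{proof}
For a signal $s$, write $a=P_i(s)$, $b=P_j(s)$, $B=\max(a,b)$ and $y=|g_i(s)-g_j(s)|$. Let $D(s)$ be its term in \eqref{eq:margin}.

(a) Signals with $|\ln(a/b)|<2\beta$ contribute at most $e^{2\beta}-1\le3\beta$ to $\|P_i-P_j\|_1$. The others therefore contribute at least $3\beta$. For each of these, consider the interval of logarithmic length $\beta$ that starts at $b$ and extends towards $a$. It has $\nu_s$-mass $\beta$, and on it $|t-a|\ge|a-b|/(1+e^\beta)\ge|a-b|/3$. Summing gives (a).

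(b) If the interval between $a$ and $t$ has $\nu_s$-mass $x$, then $|\ln(t/a)|\ge x$. Thus $|t-a|\ge a(1-e^{-x})\ge ax/(1+G)$. Integrating over $x\in[0,y]$ gives
\begin{equation}\label{eq:quad}
D(s)\ge ay^2/(2+2G).
\end{equation}
So $f_i-f_j$ has variance at most $(2+2G)D_{ij}$. Its squared mean is at most $2GD_{ij}$.

(c) Let $w_i(s)=\int_0^{P_i(s)}\sqrt t\,d\nu_s(t)$, and set $d(i,j)=1+\|w_i-w_j\|_2/\beta$ for $i\ne j$. This is a metric. We claim that
\[
(w_i(s)-w_j(s))^2\le By^2\lesssim(w_i(s)-w_j(s))^2\qquad\text{and}\qquad By^2\lesssim D(s).
\]
The first inequality is clear. If $|\ln(a/b)|\le1$, the others follow from $a,b\ge B/e$ and \eqref{eq:quad}. Otherwise the interval between $a$ and $b$ contains $[B/e,B]$, so
\[
|w_i(s)-w_j(s)|\ge\kappa\sqrt{B/e}\ge y\sqrt{B/e}/(3\Lambda).
\]
If $B=a$, the last inequality is again \eqref{eq:quad}. If $B=b$, integrating over $[be^{-1/2},b]$ gives $D(s)\ge\kappa B/10\ge By^2/(30\Lambda^2)$. This proves the claim.

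Let $Q=\sum_sBy^2$. Then $Q\lesssim\beta^2d(i,j)^2\le2\beta^2+2Q\lesssim D_{ij}$. Since $\sum_sB\le2$, we have $|c_i-c_j|\le\sum_sBy\le\sqrt{2Q}$, and hence $E_i(f_i-f_j)^2\le6Q$. Finally, $Q\le2G^2$ gives $d(i,j)\le6n$.
\end{proof}

We will use Bernstein's inequality in the following form. If $Y$ has mean $\mu>0$, with $EY^2\le v$ and $|Y|\le R$, then a sum of $m$ independent copies is positive with probability at least $1-\eta/n^2$ whenever
\begin{equation}\label{eq:bern}
m\ge C\left(v/\mu^2+R/\mu\right)\log(n/\eta),
\end{equation}
where $C$ is an absolute constant.

\section{An Upper Bound for Approval and Score Voting}

Let $\gamma=2G/L$. A voter with signal $s$ draws one uniform number $\omega\in[0,1)$ and gives each option $i$ the grade
\[
X_i=\left\lfloor (f_i(s)+G)/\gamma+\omega\right\rfloor\in\{0,\dots,L\}.
\]

\begin{theorem}\label{thm:score}
On every $\eps$-separated instance with $\eps\le1/n$, score voting with grades $0,\dots,L$ achieves error $\eta$ with $O((1+n/L)\,\eps^{-2}\log(n/\eta))$ voters. For larger $\eps$, the same holds with a further factor $\log n$.
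\end{theorem}

\begin{proof}
Let $i$ be correct and put $Y=\gamma(X_i-X_j)$, so that $|Y|\le2G$. Given $s$, the variable $Y$ has mean $f_i(s)-f_j(s)$ and is supported on two consecutive multiples of $\gamma$. Its conditional variance is thus at most $\gamma|f_i(s)-f_j(s)|$. By Lemma~\ref{lem:scores}(b),
\[
E_iY=D_{ij},\qquad E_iY^2\le(2+4G)D_{ij}+\gamma\sqrt{(2+4G)D_{ij}}.
\]
Since $D_{ij}\ge\beta^2$ and $\gamma/\beta\le6n/L$, the bracket in \eqref{eq:bern} is $O((1+G)(1+n/L)\beta^{-2})$. Take a union bound over $j$, and recall that $G\le\min(\Lambda,n\eps/4)$.
\end{proof}

\section{A Tight Lower Bound for Bounded Integer Scores}

For $\eps\le1/n$, consider the evenly spaced instance of \cite{CK}. There are two signals, blue and red, and under option $i$ blue has probability
\[
p_i=\tfrac12+\tfrac\eps2\left(i-\tfrac{n+1}2\right)\in[\tfrac14,\tfrac34].
\]
This instance is $\eps$-separated. We use two standard inequalities.
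\begin{itemize}
\item The two error probabilities of any test between distributions $R$ and $R'$ sum to at least $\frac12e^{-\mathrm{KL}(R'\|R)}$ (Bretagnolle--Huber; see \cite[Chapter 2]{Tsy}).
\item There are absolute constants $x_0,c_0>0$ with the following property. Let $T$ be a sum of independent variables, each within $b$ of its mean, and let $T$ have variance $\sigma^2$. Then $\Pr[T-ET>x\sigma]\ge e^{-x^2}$ whenever $x_0\le x\le c_0\sigma/b$ (Kolmogorov; see \cite[Lemma 8.1]{LT}).
\end{itemize}

\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ such that the following holds for $L\le n$, $\eps\le c/n$ and $\eta\le c$. On the instance above, every scoring rule with scores in $\{0,\dots,L\}$ needs $\Omega((n/L)\,\eps^{-2}\log\eta^{-1})$ voters to achieve error $\eta$.
\end{theorem}

\begin{proof}
Suppose a profile of $m$ voters has error $\eta$, and fix $i<n$. Let $Y_t$ be the score that voter $t$ gives to $i+1$ minus the score she gives to $i$, and let $T=\sum_tY_t$. Let $Q_b,Q_r$ be the laws of $Y_t$ given blue and red, and let $\tau_t$ be their total variation distance.

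Under any option, the law of $Y_t$ is at least $(Q_b+Q_r)/4$. So the KL divergence between its laws under $i+1$ and $i$, being at most the $\chi^2$ divergence, is at most
\[
\eps^2\sum_y\frac{(Q_b(y)-Q_r(y))^2}{Q_b(y)+Q_r(y)}\le2\eps^2\tau_t .
\]
The sign of $T$ distinguishes $i$ from $i+1$ with error $\eta$. Therefore
\begin{equation}\label{eq:KL}
2\eps^2\sum_t\tau_t\ge\ln\frac1{4\eta}.
\end{equation}

Under any option, two independent copies of $Y_t$ come from different signals with probability at least $3/8$, and they then differ with probability at least $\tau_t$. As $Y_t$ is an integer, its variance is at least $\frac3{16}\tau_t$. Hence $T$ has variance $\sigma^2\ge\frac3{32}\eps^{-2}\ln\frac1{4\eta}$ under every option.

For small $c$, Kolmogorov's inequality now applies with $b=2L$ and $x^2=\ln\frac1{2\eta}$. Under option $i$ we have $\Pr[T>0]\le\eta$, which forces $E_iT<-x\sigma$. In the same way, $E_{i+1}T>0$. Thus $E_{i+1}T-E_iT=\Omega(\eps^{-1}\log\eta^{-1})$.

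Let $h_k$ be the expected total of option $k$ when all signals are blue, minus its expected total when all are red. Then $E_{i+1}T-E_iT=\frac\eps2(h_{i+1}-h_i)$. Summing over $i$ gives
\[
2Lm\ge h_n-h_1=\Omega(n\eps^{-2}\log\eta^{-1}).\qedhere
\]
\end{proof}

Applying \eqref{eq:KL} to the signals themselves, for which $\tau_t=1$, shows that even the observer needs $\Omega(\eps^{-2}\log\eta^{-1})$ signals when $\eta\le1/8$. This uses only two options. It extends to all $n$ and all $\eps\le1$ by giving each further option a signal of its own.

\section{An Upper Bound for Borda's Rule}

Call a vector in $\mathbb R^n$ \emph{balanced} if its entries sum to zero. We first split the scores into balanced pieces, then turn the pieces into rankings, and finally describe the strategy.

\subsection{Cutting the Scores into Atoms}

\begin{lemma}\label{lem:atoms}
Let $d$ be a metric on $[n]$ with nonzero distances in $[1,6n]$. There is a collection of balanced vectors $\alpha\in[-1,1]^n$, called \emph{atoms}, each with a scale $r_\alpha\ge1$ and a linear functional $z_\alpha$, such that:
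\begin{itemize}
\item[(a)] for every $x\in\mathbb R^n$, the vector $x-\sum_\alpha z_\alpha(x)\alpha$ is constant;
\item[(b)] the atoms fall into $\tO(1)$ families, within each of which the supports are disjoint;
\item[(c)] $|\alpha_i-\alpha_j|\lesssim\min(1,d(i,j)/r_\alpha)$;
\item[(d)] $z_\alpha(x)$ is the difference of two fixed convex combinations of coordinates $x_k$, and every $k$ involved is within distance $\tO(r_\alpha)$ of every point in the support of $\alpha$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Partitions of unity.} Given $r$, we partition $[n]$ into colored clusters. To form one color, let $X$ be the set of points not yet clustered. Pick $v\in X$ and the least integer $u\ge0$ with
\[
|B(v,2(u+1)r)\cap X|\le2|B(v,2ur)\cap X|,
\]
where balls are closed. Then $u\le\log_2n$. Make $B(v,2ur)\cap X$ a cluster, delete the larger ball from $X$, and repeat until $X$ is empty. Each color clusters at least half of the remaining points, so there are $O(\log n)$ colors. Clusters of one color are more than $2r$ apart.

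For a cluster $K$, put $\tau_K(i)=\max(0,1-d(i,K)/r)$ and $\phi_K=\tau_K/\sum_{K'}\tau_{K'}$. The denominator is at least $1$. The $\phi_K$ sum to $1$, their supports have diameter $\tO(r)$, and supports of one color are disjoint. Only $O(\log n)$ of them are nonzero at any point, so
\begin{equation}\label{eq:lip}
\sum_K|\phi_K(i)-\phi_K(j)|\lesssim d(i,j)/r .
\end{equation}
Let $T=\lceil\log_2 6n\rceil$. At level $t$, for $0<t<T$, use this construction with $r=2^t$. At level $0$ use the indicators of single points, and at level $T$ use the constant function $1$. These two levels have the same properties, with one color.

\emph{Telescoping.} Put $x^{(0)}=x$, and $x_K=x_i$ for the level-$0$ cluster $K=\{i\}$. For $t\ge1$ put
\[
x^{(t)}=\sum_{K\text{ of level }t}x_K\phi_K,\qquad x_K=\frac{\langle\phi_K,x^{(t-1)}\rangle}{\langle\phi_K,\mathbf 1\rangle}.
\]
By induction, $x_K$ is a convex combination of coordinates within distance $\tO(2^t)$ of $K$. The vector $x^{(T)}$ is constant. With $K$ ranging over level $t$ and $Q$ over level $t-1$,
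\[
x^{(t-1)}-x^{(t)}=\sum_K\sum_Q(x_Q-x_K)\,\phi_K\phi_Q .
\]

Fix $K$. Arrange the clusters $Q$ with $\phi_K\phi_Q\ne0$ as the leaves of a binary tree: form one subtree of depth $O(\log n)$ for each color, and join these subtrees arbitrarily. For a node $v$, let $\chi_v=\sum_{Q\text{ below }v}\phi_K\phi_Q$ and $\mu_v=\langle\chi_v,\mathbf 1\rangle$. Let $x_v$ be the average of the $x_Q$ below $v$, with weights $\langle\phi_K,\phi_Q\rangle$. At the root, $\chi_v=\phi_K$ and $x_v=x_K$. If $v$ has children $v'$ and $v''$, then
\[
x_{v'}\chi_{v'}+x_{v''}\chi_{v''}-x_v\chi_v=(x_{v'}-x_{v''})\cdot\frac{\mu_{v''}\chi_{v'}-\mu_{v'}\chi_{v''}}{\mu_v}.
\]
Take the last fraction as an atom $\alpha$, with $z_\alpha(x)=x_{v'}-x_{v''}$ and $r_\alpha=2^t$. It is balanced and has entries in $[-1,1]$.

Summing over $v$, $K$ and $t$ proves (a). Property (c) follows from \eqref{eq:lip}, and (d) from the description of $x_Q$. For (b), fix $t$ and the color of $K$. Atoms at a given depth in the subtrees of a given color have disjoint supports. Each tree has only $O(\log n)$ other atoms, which we put in separate families.
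\end{proof}

\subsection{Rankings with Prescribed Displacements}

We view a ranking as a vector whose entries are a permutation of $[n]$. A family $(\delta^h)$ of integer vectors with disjoint supports is \emph{playable} if there is a ranking $\sigma$, its \emph{base}, such that every $\sigma+\delta^h$ is a ranking. Each $\delta^h$ then permutes the positions held by its own support. So adding any subfamily to $\sigma$ gives a ranking.

\begin{proposition}\label{prop:realize}
There is $M=\tO(1)$, depending only on $n$, with the following property. Let $(\psi^h)$ be balanced vectors with disjoint supports and entries in $[-12n,12n]$. Then there is a random playable family $(\delta^h)$ with $E\delta^h=\psi^h/M$ which always satisfies
\begin{equation}\label{eq:gentle}
|\delta^h_i-\delta^h_j|\lesssim1+|\psi^h_i-\psi^h_j|\qquad\text{for all }h,i,j.
\end{equation}
\end{proposition}

Fix $(\psi^h)$. Call a family of real vectors \emph{gentle} if it satisfies \eqref{eq:gentle} in place of $\delta$. Call it \emph{attainable} if it is a nonnegative combination of gentle playable families with total weight $\tO(1)$. A sum of $\tO(1)$ attainable families, with nonnegative coefficients $\tO(1)$, is attainable. The zero family is playable, so the total weight can be padded to a fixed $M$. It therefore suffices to show that $(\psi^h)$ is attainable.

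Put $J=\lceil\log_22n\rceil$. We may assume that $n$ is large, since Lemma~\ref{lem:sparse}(a) below covers bounded $n$.

\begin{lemma}\label{lem:pack}
Let $H\le n$. Suppose at most $HJ/12$ items have integer \emph{steps} of absolute value at most $H/4$, and the items are divided into groups whose steps sum to zero. Then each item can be given a \emph{start} and an \emph{end} in $[H]$, with end minus start equal to its step, so that the starts and ends of each group form the same multiset and no site is the start of more than $J$ items.
\end{lemma}

\begin{proof}
Order each group as a closed walk from $0$. Take a negative step when the position is positive, and a nonnegative step otherwise; the zero sum makes this possible. The walk stays in $[-H/4,H/4]$. Cut it into simple cycles. Translate each cycle independently by a uniform integer in $[\lfloor H/4\rfloor+1,\,H-\lfloor H/4\rfloor]$.

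There are at least $H/2$ translations. So the number of starts at a given site is a sum of independent indicators with mean at most $J/6$. By the Chernoff bound it exceeds $J$ with probability at most $2^{-J}<1/H$. Some choice of translations therefore works.
\end{proof}

\begin{lemma}\label{lem:sparse}
A gentle family $(\xi^h)$ of balanced vectors with disjoint supports is attainable if either (a) its entries are $\tO(1)$, or (b) its entries are $\tO(n)$ and its supports have total size at most $n/24$.
\end{lemma}

\begin{proof}
A balanced vector with partial sums $S_i$ can be rounded to the vector with entries $\lfloor S_i+\omega\rfloor-\lfloor S_{i-1}+\omega\rfloor$, where $\omega$ is uniform in $[0,1)$. This preserves balance and expectations, and replaces each entry by its floor or ceiling.

(a) Scale the entries into $[-1,1]$ and round each vector. Within each vector, pair the entries $+1$ with the entries $-1$. Give each pair adjacent positions in the base, with $+1$ below. The result is playable and gentle, and it has the required expectation.

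(b) Scale the entries into $[-n/16,n/16]$ and round each $\xi^h/J$. Apply Lemma~\ref{lem:pack} with $H=\lfloor n/J\rfloor$, the supports as groups and the rounded entries as steps. Let each site stand for a window of $J$ consecutive positions. Give the items distinct positions in their starting windows, and let the other options fill the remaining positions.

For each $h$, send the items of group $h$ that end at a site bijectively to the positions of the items of that group that start there. This defines a playable family $(\delta^h)$. Each $\delta^h$ is supported within the support of $\xi^h$ and differs from $\xi^h$ by at most $2J$ in each entry. So $(\delta^h)$ is gentle, and (a) applies to $(\xi^h-\delta^h)$.
\end{proof}

Lemma~\ref{lem:sparse}(b) needs most options to stand still. The next lemma moves two large sets past each other while interpolating between them. It concerns one vector $\psi$ of the family, with all other members set to zero. We call $\psi_i$ the \emph{value} of option $i$.

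\begin{lemma}\label{lem:step}
Let $I$ be a closed interval of length $w$, with $100J\le w\lesssim n$, that contains the values of at most $n/24$ options. There are disjoint sets $U$ and $W$, containing all options with values above and below $I$ respectively, and a balanced, gentle, attainable vector $\xi$ with entries $O(w)$, such that
\[
\xi=\frac{w|W|}{|U|+|W|}\ \text{ on }U,\qquad \xi=-\frac{w|U|}{|U|+|W|}\ \text{ on }W.
\]
\end{lemma}

\begin{proof}
Put $q=\max(10,\lceil n/w\rceil)$ and $\ell=n/q$. Then $50J\le\ell\le w\lesssim\ell$. We construct the vector with $\ell$ in place of $w$ and multiply by $w/\ell$ at the end. Once $U$ and $W$ are chosen, we write
\[
a=\frac{\ell|W|}{|U|+|W|},\qquad b=\ell-a,
\]
and call the options outside $U\cup W$ the \emph{middle} options.

\medskip\noindent\emph{Step 1: a core with a light shell.}
Let $N_t$ count the options with values within $tw/(2T)$ of the center of $I$. For a suitable $T=O(J\log n)$, some $t<T$ has $N_{t+1}\le(1+\frac1{100J})N_t$; otherwise $N_T>n$. Call the $N=N_t$ inner options the \emph{core}, and the next $k=N_{t+1}-N_t\le N/(100J)$ the \emph{shell}. The shell's values lie in two intervals of length $w/(2T)$, one on each side of the core.

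If $k=0$, let $U$ consist of the options above the upper of these empty intervals, and let $W$ be the rest. The vector equal to $a$ on $U$ and $-b$ on $W$ is balanced and gentle. In this case go to Step 3, with no middle options and $p=0$.

Otherwise $N\ge100J$. Put
\[
p=\lceil2N/\ell\rceil+8\le q,\qquad H=\lfloor N/J\rfloor,\qquad u=p\ell/H\le22J\max(1,\ell/N).
\]
Thus
\begin{equation}\label{eq:cases}
u\le22J\le\ell/2\ \text{ if }N\ge\ell,\qquad (k+1)u\le\ell/2\ \text{ if }N<\ell.
\end{equation}

\medskip\noindent\emph{Step 2: an interpolation that sums to zero.}
Cut the upper shell interval into $\lceil\log_2n\rceil+4$ cells of equal length $\lambda$, so that $\ell\lesssim\lambda$. For each cell there is a nondecreasing function $\rho:\mathbb R\to u\mathbb Z$ which is zero up to the cell, is constant and at least $3\ell$ from its right end on, and makes $(\rho(\psi_i))_i$ gentle. It is built as follows.
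\begin{itemize}
\item If $N\ge\ell$, take a function rising linearly from $0$ to $4\ell$ across the cell, and round it down to multiples of $u$.
\item If $N<\ell$, the values in the cell divide it into at most $k+1$ gaps. At the midpoint of each gap of length $\gamma$, put a jump of size $u\lfloor4\gamma\ell/(\lambda u)\rfloor$.
\end{itemize}
In both cases the stated properties follow from \eqref{eq:cases}.

The number of options per cell cannot more than double at every step from the second cell on. So there are consecutive cells $A,B,C$, from left to right, such that $C$ holds at most twice as many options as $B$. Let $U$ be the set of options $i$ with $\rho_C(\psi_i)=\max_{\mathbb R}\rho_C$. Define $W$ by the mirror image of this construction on the lower side. The middle options are now the core and part of the shell.

Put $a'=u\lfloor a/u\rfloor$. For $y\in u\mathbb Z\cap[0,2a']$, consider the vector with entries
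\[
\min\bigl\{\rho_C(\psi_i)-\min(\rho_A(\psi_i),y),\ a'\bigr\}+(a-a')\mathbf 1_U(i).
\]
It equals $a$ on $U$ and vanishes on the core and below it. It is gentle, because $\rho_C$ changes by at least $u>a-a'$ between any option in $U$ and any option outside $U$.

Its sum over the middle options is nonnegative for $y=0$. For $y=2a'$ this sum is nonpositive: the entries in $B$ equal $-2a'$, and positive middle entries occur only in $C$ and are at most $a'$. Raising $y$ by $u$ changes at most $k$ entries, each by $u$. If $N<\ell$, the sum therefore changes by at most $\ell/2$. If $N\ge\ell$, make these changes one entry at a time. The intermediate vectors are still gentle, as $u\le22J$, and the sum again moves by at most $\ell/2$ at a time. Hence one of our vectors has middle sum in $[0,\ell/2]$ and one has middle sum in $[-\ell/2,0]$. Some convex combination of the two has middle sum zero.

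Do the same on the lower side, with $-b$ in place of $a$, and let $\xi$ be the sum of the two combinations. It is balanced, since $a|U|=b|W|$. It is a convex combination of gentle vectors $\zeta$, each of which equals $a$ on $U$, $-b$ on $W$ and $0$ on the core, has middle entries in $u\mathbb Z\cap[-2\ell,2\ell]$, and has middle sum in $[-\ell,\ell]$.

\medskip\noindent\emph{Step 3: two rankings.}
We show that each such $\zeta$ (or the single vector of the case $k=0$) is within $O(J)$, in every entry, of a difference of two rankings. These differences are then gentle and playable. Their corresponding convex combination differs from $\xi$ by a balanced vector with entries $O(J)$, so Lemma~\ref{lem:sparse}(a) completes the proof.

We give each option $i$ a real start and end in $[0,n]$, with end minus start equal to $\zeta_i$. We arrange that, for every $t\in[0,n]$, both the number of starts and the number of ends in $[0,t]$ are $t+O(J)$. Ranking the options by their starts, and by their ends, then gives the two rankings.

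Let $N'\le2N$ be the number of middle options. Give those in the shell the steps $\zeta_i/u$, and add one auxiliary item to make the steps sum to zero. All steps have absolute value at most $2\ell/u\le H/4$, and there are at most $k+1\le HJ/12$ items. Apply Lemma~\ref{lem:pack}. Next add the core options, with step zero, so that exactly $\lfloor x(N'+1)/H\rfloor$ items start at sites $1,\dots,x$, for each $x$. This is possible because it assigns at least $J$ items to every site. It also assigns only $O(J)$ to each. Place site $x$ at the point $xu$ and delete the auxiliary item. The numbers of middle starts and of middle ends in $[0,t]$ are now both $\theta\min(t,p\ell)+O(J)$, where $\theta=N'/(p\ell)\le1$.

Let $\mu$ be the measure with density $1-\theta$ on $[0,p\ell]$ and density $1$ on the rest of $[0,n]$. (It is Lebesgue measure when $p=0$.) Its mass is $|U|+|W|$. Divide $[0,n]$ into $q$ blocks of length $\ell$, and divide each block into a first zone of length $b$ and a second zone of length $a$. The first zones have total $\mu$-mass $|U|$, and the second zones have total mass $|W|$. Put the starts of $U$ at the points where the cumulative mass of the first zones reaches $\frac12,\frac32,\dots$. Place the starts of $W$ in the second zones in the same way.

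Moving the first zones by $a$ and the second zones by $-b$ exchanges the two zones of each block. This preserves $\mu$, whose density is constant on blocks. So $U\cup W$ has $\mu([0,t])+O(1)$ starts in $[0,t]$, and likewise for ends. Adding the middle options gives $t+O(J)$ in both cases.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:realize}]
At most $48$ of the vectors have support larger than $n/48$. The others can be grouped into $O(1)$ subfamilies of total support at most $n/24$, and these are attainable by Lemma~\ref{lem:sparse}(b). It remains to treat a single vector $\psi$.

Choose $O(1)$ breakpoints, including the least and greatest values, so that each open gap between consecutive breakpoints contains the values of at most $n/24$ options. Cut each gap into $O(\log n)$ intervals whose lengths shrink geometrically towards its ends. We can do this so that each interval is either \emph{short}, of length $O(J)$, or \emph{long}, of length at least $100J$ and with its concentric triple inside the open gap.

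For an interval $[x,x+w]$, define $\varphi_i=\min(w,\max(0,\psi_i-x))$, and let $\bar\varphi$ be the mean of these numbers. The vectors $\varphi-\bar\varphi\mathbf 1$ are balanced and gentle, and they sum to $\psi$. For short intervals they are attainable by Lemma~\ref{lem:sparse}(a).

For a long interval, apply Lemma~\ref{lem:step} to $[x-w,x]$ and to $[x+w,x+2w]$, obtaining $\xi^-,U^-,W^-$ and $\xi^+,U^+,W^+$. Below the triple, $\xi^\pm$ equals $-b^\pm$, and above it $\xi^\pm$ equals $w-b^\pm$, where $b^\pm=w|U^\pm|/(|U^\pm|+|W^\pm|)$. The set $U^-$ contains every $i$ with $\varphi_i>0$, and $W^+$ contains every $i$ with $\varphi_i<w$. Therefore
\[
b^-\ge w|U^-|/n\ge\bar\varphi,\qquad w-b^+\ge w|W^+|/n\ge w-\bar\varphi .
\]
So $b^+\le\bar\varphi\le b^-$, and some convex combination of $\xi^-$ and $\xi^+$ agrees with $\varphi-\bar\varphi\mathbf 1$ on all options whose values lie outside the triple. The difference is balanced and gentle, has entries $O(n)$, and has support of size at most $n/24$. It is attainable by Lemma~\ref{lem:sparse}(b). Summing over the intervals finishes the proof.
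\end{proof}

\subsection{The Voting Strategy}

Take the scores $f_i$ and the metric $d$ of Section~\ref{sec:scores}, and the atoms of Lemma~\ref{lem:atoms}. Put $x_i(s)=f_i(s)/\beta$, and abbreviate $z_\alpha(x(s))$ to $z_\alpha(s)$. Then $|z_\alpha(s)|\le2G/\beta\le6n$.

An \emph{amplitude} is a number $\pm2^k$ with $k\ge0$ an integer and $2^k\le12n$. For $|z|\le6n$, let $A(z)$ be the amplitude of least absolute value with $0\le z/A(z)\le1$, taking $A(0)=1$. Then $|A(z)|\le1+2|z|$. Voters form pairs, and each pair acts as follows.
\begin{enumerate}
\item Before the election, the pair is given a \emph{role}. This consists of a uniformly random family $F$ of atoms, a uniformly random amplitude $A$, and a playable family $(\delta^\alpha)_{\alpha\in F}$ with its base $\sigma$, drawn from Proposition~\ref{prop:realize} for the vectors $(A\alpha)_{\alpha\in F}$.
\item The first voter observes $s$. She selects each $\alpha\in F$ for which $A(z_\alpha(s))=A$ with probability $z_\alpha(s)/A$. She submits the ranking $\sigma+\sum_{\alpha\text{ selected}}\delta^\alpha$.
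\item The second voter submits the reverse ranking $(n+1)\mathbf 1-\sigma$.
\end{enumerate}
We analyze independent random roles, and fix them at the end.

\begin{theorem}\label{thm:borda}
There is an absolute constant $C$ such that, on every $\eps$-separated instance with $n$ options and any number of signals, Borda's rule achieves error $\eta$ with at most $C(\log2n)^C\eps^{-2}\log\eta^{-1}$ voters.
\end{theorem}

\begin{proof}
Let $i$ be correct, and let $Y$ be the number of points that one pair gives to $i$ minus the number it gives to $j\ne i$. The bases cancel, so $Y=\sum_{\alpha\text{ selected}}(\delta^\alpha_i-\delta^\alpha_j)$.

Let $M'=\tO(1)$ be the product of $M$, the number of families and the number of amplitudes. By Proposition~\ref{prop:realize} and Lemma~\ref{lem:atoms}(a),
\[
E[Y\mid s]=\frac1{M'}\sum_\alpha z_\alpha(s)(\alpha_i-\alpha_j)=\frac{x_i(s)-x_j(s)}{M'},\qquad\text{so}\qquad E_iY=\frac{D_{ij}}{\beta M'} .
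\]

At most two of the vectors $\delta^\alpha$ are nonzero at $i$ or $j$. Hence \eqref{eq:gentle} gives
\begin{equation}\label{eq:noise}
|Y|\lesssim1+\sum_{\alpha\in F}(1+|z_\alpha(s)|)\,|\alpha_i-\alpha_j| .
\end{equation}
This sum has at most two nonzero terms. As $G\le\Lambda$, we obtain $|Y|\lesssim1/\beta$.

Consider an atom that is nonzero at $i$ or $j$. Every coordinate $k$ involved in $z_\alpha$ satisfies $d(i,k)\lesssim d(i,j)+r_\alpha$. Lemma~\ref{lem:atoms}(d), Minkowski's inequality and Lemma~\ref{lem:scores}(c) therefore give
\[
(E_iz_\alpha^2)^{1/2}\le2\max_k\bigl(E_i(x_k-x_i)^2\bigr)^{1/2}\lesssim d(i,j)+r_\alpha ,
\]
where the maximum is over those coordinates. By Lemma~\ref{lem:atoms}(c), the corresponding term of \eqref{eq:noise} has root mean square
\[
\lesssim(1+d(i,j)+r_\alpha)\min(1,d(i,j)/r_\alpha)\le3\,d(i,j).
\]
Thus $E_iY^2\lesssim d(i,j)^2\lesssim D_{ij}/\beta^2$.

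Both terms in the bracket of \eqref{eq:bern} are now $\tO(1/D_{ij})$, which is $\tO(\beta^{-2})$ by Lemma~\ref{lem:scores}(a). With $\tO(\beta^{-2}\log(n/\eta))$ pairs, option $i$ beats option $j$ with probability at least $1-\eta/n^2$. So the failure probabilities, summed over all correct options, total at most $\eta$ on average over the roles. Fix roles for which this sum is at most $\eta$. The voters now use only private randomness, and the profile has error $\eta$.
\end{proof}

\end{document}
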